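\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On the Indicators of Drinfel'd Doubles\\ of Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0em}%
{\baselineskip}{-0em}{\bfseries\normalsize}}
\makeatother

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{defn}{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ot}{\otimes}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove that all Frobenius-Schur indicators of the Drinfel'd double of a
Sylow subgroup of a symmetric group are nonnegative integers. The same holds
for every group that is built from abelian groups by direct products and by
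wreath products with abelian groups of squarefree exponent. We show that the
condition on the exponent cannot be weakened.
\end{abstract}

\section*{Introduction}

The number of $m$-th roots of an element of a finite group is a class
function, and its Fourier coefficients are the $m$-th Frobenius-Schur
indicators of the irreducible characters. They are integers, but they can be
negative. T.~Scharf proved that they are never negative for a symmetric
group, so that in this case the root number function is a character
(cf.~\cite{Scharf}).

Indicators for modules over semisimple Hopf algebras were introduced by
V.~Linchenko and S.~Montgomery (cf.~\cite{LM}), and the theory of the higher
indicators is due to Y.~Kashina, Y.~Sommerh\"auser, and Y.~Zhu
(cf.~\cite{KSZ}). For the Drinfel'd double $D(G)$ of a finite group~$G$, they
are governed by the solutions of the equation $x^m=(gx)^m$, and here even
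integrality can fail. M.~Iovanov, G.~Mason, and S.~Montgomery call $G$ an
FSZ-group if all indicators of~$D(G)$ are integers. They found a group of
order~$5^6$ that lacks this property, and established it for the symmetric
groups, the regular $p$-groups, and the irregular group $\Z_p\wr\Z_p$
(cf.~\cite{IMM}, Sec.~4, 6, and~7). P.~Etingof extended the result on
symmetric groups to the groups $A^n\rtimes S_n$ with $A$ abelian
(cf.~\cite{Et}, Thm.~2.1). The group $\Z_p\wr\Z_p$ is the first nonabelian
member of the series of Sylow $p$-subgroups of the symmetric groups. Whether
all members of this series are FSZ-groups was investigated by M.~Keilberg,
who obtained partial results and left the general case open
(cf.~\cite{Keil}).

Less is known about the sign. The second indicators of~$D(G)$ are equal
to~$1$ for the finite real reflection groups (cf.~\cite{GM}). The conjecture
that Scharf's theorem extends to~$D(S_n)$ was tested by R.~Courter for
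$n\le 10$ and by P.~Schauenburg for $n\le 18$ (cf.~\cite{Cou}; \cite{Sch},
Sec.~1).

In this article, we settle the integrality problem for the Sylow subgroups of
the symmetric groups, and we prove the full analogue of Scharf's theorem for
their doubles: All indicators are nonnegative integers, for every prime, every
degree, and every~$m$. This is a special case of a theorem on iterated wreath
products, which need not be $p$-groups. It also covers the Sylow subgroups of
the classical groups for the odd primes different from the characteristic. We
do not prove the conjecture for the symmetric groups themselves.

The nonnegativity of the indicators is not a statement that lends itself to
induction, because a solution of $x^m=(gx)^m$ in a wreath product $G\wr T$
amounts to a solution of a whole system of equations in~$G$. In
Section~\ref{Sec:Root}, we therefore attach a counting function to every
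system of this kind, together with a group of symmetries, and call a group
positive if all these functions are characters. We also describe an operation
on the solutions that changes their $m$-th powers in a controlled way.

In Section~\ref{Sec:Int}, we bound the denominators of the Fourier
coefficients of these functions. For this, we need a twisted form of the
result from~\cite{KSZ} that an indicator is the trace of a cyclic permutation
on a space of invariant tensors.

In Section~\ref{Sec:Wreath}, we carry out the induction. It has two
alternating steps. For a connected system, we obtain a combination of
characters with nonnegative, but fractional, coefficients. For a disconnected
system, we use tensor induction, which requires a genuine character. The
bound from Section~\ref{Sec:Int} makes it possible to pass from the first
step to the second.

In Section~\ref{Sec:Ex}, we apply the theorem to Sylow subgroups. We also
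determine the abelian groups~$T$ for which the passage from $G$ to~$G\wr T$
preserves positivity: They are exactly those of squarefree exponent.

All groups are finite, and all representations are complex. The zero function
counts as a character. We write $\Z_n$ for the cyclic group of order~$n$, and
$G\wr T=G^T\rtimes T$ for the regular wreath product. For a set~$\pi$ of
primes with complement~$\pi'$, we write $y=y_\pi y_{\pi'}$ for the
decomposition of a group element into its $\pi$-part and its $\pi'$-part,
which are powers of~$y$. The letter~$m$ denotes a fixed, but arbitrary,
positive integer. A statement is cited by the number of its paragraph.

\section{Root Functions} \label{Sec:Root}

\subsection{} \label{IndForm}
The simple modules of~$D(G)$ are described by pairs $(g,\eta)$, where $g\in G$
and $\eta$ is an irreducible character of the centralizer~$C_G(g)$. The
$m$-th indicator of such a module is
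$$\nu_m(g,\eta)=\frac{1}{|C_G(g)|}\sum_{y\in C_G(g)}\zeta_g(y)\,\eta(y)$$
where $\zeta_g(y)$ is the number of $x\in G$ with $x^m=(gx)^m=y$
(cf.~\cite{KSZ}, Cor.~7.4; in this form, \cite{Sch}, Sec.~4). If we put
$A=gx$ and $B=x$, this number becomes
$$\zeta_g(y)=|\{(A,B)\in G\times G \mid AB^{-1}=g,\ A^m=B^m=y\}|$$
The $m$-th indicators of~$D(G)$ are therefore nonnegative integers if and only
if every~$\zeta_g$ is a character of~$C_G(g)$.

\subsection{} \label{Diag}
The systems of equations that we need are described by the following objects:
\begin{defn}
A diagram is a nonempty finite set~$X$ with two permutations $a,b\in\Sym(X)$
that satisfy $a^m=b^m=1$. Its components are the orbits of
$\langle a,b\rangle$, and it is connected if it has only one component. We
denote by~$d(X)$ the least common multiple of the numbers~$m/\ell$, where
$\ell$ runs through the lengths of the cycles of~$a$ and of~$b$, including
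those of length~$1$.

A subgroup $H\subset\Sym(X)$ is called admissible if it commutes with $a$
and~$b$, and no element $h\neq 1$ of~$H$ maps a cycle of~$a$ or a cycle
of~$b$ to itself.
\end{defn}
In particular, an admissible group acts freely on~$X$. The role of the
numbers~$m/\ell$ for this kind of question is already visible in the treatment
of the symmetric groups in~\cite{IMM}, Sec.~6.

\begin{lemma}
If $H$ is admissible, there is an $H$-invariant function $s\colon X\to\Z$
such that, for all $x\in X$,
$$\sum_{i=0}^{m-1}s(a^ix)=\sum_{i=0}^{m-1}s(b^ix)=d(X)$$
\end{lemma}
\begin{proof}
By admissibility, the projection $X\to X/H$ is injective on every cycle of~$a$
and of~$b$. So $X/H$ is a diagram in which the same cycle lengths occur, and
we can assume that $H=1$.

Consider the bipartite graph whose vertices are the cycles of~$a$ on one side
and the cycles of~$b$ on the other side, and which has for every $x\in X$ an
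edge that joins the two cycles through~$x$. Give a cycle of length~$\ell$ the
integer weight $d(X)\ell/m$. It suffices to find $s$ such that its sum over
the edges at every vertex is the weight of that vertex, because the sums in
the assertion run $m/\ell$ times through a cycle.

In a connected component with $r$ edges, each of the two sides has the total
weight $d(X)r/m$. Choose a spanning tree of this component and set $s=0$ on
the remaining edges. Take a leaf of the tree, let $s$ on its edge be the
weight of the leaf, subtract this number from the weight of the neighbor, and
remove the leaf. The two total weights are still equal afterwards. If we
repeat this until one vertex is left, this vertex therefore has weight~$0$,
and all conditions are satisfied.
\end{proof}

\subsection{} \label{Twist}
For a group~$G$, let $W(G,X):=G^X\rtimes\Sym(X)$. We regard it as the group of
those permutations of $X\times G$ that commute with the right multiplication
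by~$G$. If $y\in W(G,X)$ has the image $h\in\Sym(X)$, we say that $y$ is a
lift of~$h$.

Suppose that $u$ is a lift of~$h$ and that $t\colon X\to\Z$ is $h$-invariant.
We define $u^t\in W(G,X)$ to be the permutation that agrees with~$u^{t(x)}$
on~$\{x\}\times G$. It is a lift of the permutation~$h^t$ that maps $x$
to~$h^{t(x)}x$. We have $u^tu^{t'}=u^{t+t'}$. If $v$ is a lift
of~$\sigma\in\Sym(X)$ that commutes with~$u$, we see by evaluating
on~$\{x\}\times G$ that
$$v^{-1}u^tv=u^{t\circ\sigma}$$

\begin{lemma}
Suppose that $H$ is admissible, that $s$ is as in Lemma~\ref{Diag}, and that
$u\in G^X\rtimes H$ and $k\in\Z$.
\begin{enumerate}
\item $u^{ks}$ commutes with every element of $G^X\rtimes H$ that commutes
with~$u$.
\item If $A$ and $B$ are lifts of $a$ and $b$ that commute with~$u$, then
$A':=Au^{ks}$ and $B':=Bu^{ks}$ satisfy
$$A'B'^{-1}=AB^{-1}\qquad A'^m=A^mu^{kd(X)}\qquad B'^m=B^mu^{kd(X)}$$
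\end{enumerate}
\end{lemma}
\begin{proof}
The first statement follows from the preceding formula, as $s$ is
$H$-invariant. In the second statement, the first equation is obvious, and
the same formula gives
$$(Au^{ks})^m=A^m\prod_{i=0}^{m-1}A^{-i}u^{ks}A^i
=A^m\prod_{i=0}^{m-1}u^{k(s\circ a^i)}=A^mu^{kd(X)}$$
The calculation for~$B$ is identical.
\end{proof}

\subsection{} \label{RootFunc}
We can now generalize the functions~$\zeta_g$. A datum for~$G$ consists of a
diagram~$X$, an admissible group~$H$ whose order is relatively prime
to~$d(X)$, and a lift $g\in W(G,X)$ of~$ab^{-1}$. For such a datum, we denote
by~$C$ the group of those elements of $G^X\rtimes H$ that commute with~$g$. We
choose a set~$\pi$ of primes that contains all prime divisors of~$d(X)$ and no
prime divisor of~$|H|$. Note that then $y_\pi\in G^X$ for every $y\in C$.

\begin{defn}
The root function $\zeta$ of the datum assigns to $y\in C$ the number of pairs
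$(A,B)$ of lifts of $a$ and~$b$ that commute with~$y$ and satisfy
$$AB^{-1}=g\qquad A^m=B^m=y_\pi$$
The group~$G$ is called positive if, for every~$m$ and every datum, $\zeta$ is
a character of~$C$.
\end{defn}
Since $H$ commutes with $a$ and~$b$, the group~$C$ acts by conjugation on the
pairs of lifts with $AB^{-1}=g$, so that $\zeta$ is a class function. The
definition is justified by the following fact:

\begin{prop}
$\zeta$ does not depend on the choice of~$\pi$.
\end{prop}
\begin{proof}
We compare $\pi$ with the set~$\pi_0$ of prime divisors of~$d(X)$. For
$y\in C$, write $y_\pi=y_{\pi_0}u$. Then $u$ is a power of~$y$ that lies
in~$G^X$, and its order is relatively prime to~$d(X)$. We can therefore choose
$k$ with $u^{kd(X)}=u$. As $u^{ks}\in G^X$, Lemma~\ref{Twist} shows that
$(A,B)\mapsto(Au^{ks},Bu^{ks})$ takes the pairs counted for~$\pi_0$ to the
pairs counted for~$\pi$. We get the inverse map by replacing $k$ by~$-k$.
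\end{proof}

If $X$ is a point, $H$ is trivial, and $\pi$ is the set of all primes, then
$\zeta$ is the function~$\zeta_g$ from Paragraph~\ref{IndForm}. This gives:
\begin{corollary}
If $G$ is positive, all indicators of the simple $D(G)$-modules are
nonnegative integers.
\end{corollary}

\section{Integrality} \label{Sec:Int}

\subsection{} \label{Trace}
For a finite-dimensional vector space~$V$, let $\alpha$ be the endomorphism
of~$V^{\ot m}$ that maps $v_1\ot\ldots\ot v_m$ to
$v_2\ot\ldots\ot v_m\ot v_1$. For endomorphisms $f_1,\ldots,f_m$ of~$V$, we
then have
$$\Tr(\alpha\circ(f_1\ot\ldots\ot f_m))=\Tr(f_1\circ\ldots\circ f_m)$$
(cf.~\cite{KSZ}, Lem.~2.3). It is deduced from this in~\cite{KSZ}, Cor.~2.3
that the $m$-th indicator of a module is the trace of~$\alpha$ on the
invariant tensors. We need the following version of that argument, which is of
the kind used for twisted indicators (cf.~\cite{SV}):

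\begin{lemma}
Suppose that $L\subset C$ are subgroups of a group~$W$, and that $A\in W$
normalizes~$L$ and satisfies $A^m\in C$. Then, for every character~$\eta$
of~$C$, the number
$$\frac{1}{|L|}\sum_{c\in L}\eta((Ac)^m)$$
is an algebraic integer.
\end{lemma}
\begin{proof}
For $c\in L$, put $c_i:=A^icA^{-i}\in L$, so that
$(Ac)^m=c_1c_2\cdots c_mA^m$. Let $V$ be a $C$-module with character~$\eta$.
Then $\rho(c):=c_1\ot\ldots\ot c_m$ defines a representation of~$L$
on~$V^{\ot m}$. The operator
$$\beta:=(\id\ot\ldots\ot\id\ot A^m)\circ\alpha$$
has finite order, because $\beta^m=A^m\ot\ldots\ot A^m$. It satisfies
$\beta\rho(c)=\rho(c_1)\beta$, and therefore preserves the space of
$L$-invariants. By the above trace formula, we have
$\Tr(\beta\rho(c))=\eta((Ac)^m)$. As the average of the~$\rho(c)$ is the
projection onto the invariants, our number is the trace of~$\beta$ on this
space, and so it is a sum of roots of unity.
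\end{proof}

\subsection{} \label{Denom}
We return to the situation of Paragraph~\ref{RootFunc}, and denote the usual
inner product of class functions by angle brackets. In the next proof, we
partition a set of solutions into cosets of centralizers. This device is
familiar from the proofs of Solomon's divisibility theorem and its
generalizations (cf.~\cite{Sol}, \cite{KM}).

\begin{prop}
For every character~$\eta$ of~$C$, the number $|H|\,\langle\zeta,\eta\rangle$
is an algebraic integer.
\end{prop}
\begin{proof}
For $h\in H$, let $C_h$ be the set of lifts of~$h$ in~$C$. The index of
$C_1=C\cap G^X$ in~$C$ divides~$|H|$. Since we can replace $\eta$ by its
complex conjugate, it therefore suffices to show that
$$\frac{1}{|C_1|}\sum_{y\in C_h}\zeta(y)\eta(y)$$
is an algebraic integer whenever $C_h$ is not empty.

As $d(X)$ is a $\pi$-number, there is an integer~$k$ with
$y^{kd(X)}=y_{\pi'}$ for all $y\in C$. In particular, $h^{kd(X)}=h$. Put
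$a':=ah^{ks}$ and $b':=bh^{ks}$. By Lemma~\ref{Twist}, applied to the trivial
group, we have $a'b'^{-1}=ab^{-1}$ and $a'^m=h$.

For $y\in C_h$, the same lemma shows that $(A,B)\mapsto(Ay^{ks},By^{ks})$
takes the pairs counted by~$\zeta(y)$ to pairs $(A',B')$ of lifts of $a'$
and~$b'$ with $A'B'^{-1}=g$ and $A'^m=B'^m=y$. This map is bijective: If
$(A',B')$ is such a pair, then $A:=A'y^{-ks}$ is a lift of~$a$ that commutes
with~$y$, and $y=A'^m=A^my_{\pi'}$ gives $A^m=y_\pi$; the same holds for
$B:=B'y^{-ks}$.

Now let $S$ be the set of all lifts~$A$ of~$a'$ with $(g^{-1}A)^m=A^m$. For
$A\in S$, the element $g^{-1}A$ is a lift of~$b'$. The power~$A^m$ is a lift
of~$h$ that commutes with $A$ and $g^{-1}A$, and so it lies in~$C_h$. We
conclude that
$$\sum_{y\in C_h}\zeta(y)\eta(y)=\sum_{A\in S}\eta(A^m)$$

With a lift~$A$ of~$a'$, we associate the sequence of the elements
$g_i:=A^igA^{-i}$ for $i\in\Z$. Since
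$$(g^{-1}A)^m=g_0^{-1}g_1^{-1}\cdots g_{m-1}^{-1}A^m$$
this sequence decides whether $A$ belongs to~$S$. The lifts of~$a'$ that have
the same sequence as~$A$ form the coset~$AL$, where $L$ consists of the
elements of~$G^X$ that commute with all~$g_i$. The group~$L$ is contained
in~$C_1$ and is normalized by~$A$. So $S$ is a disjoint union of such cosets.
The group~$C_1$ permutes them by conjugation, and the stabilizer of~$AL$ is
the stabilizer of its sequence, which is~$L$. If we choose one coset from
every orbit, we get
$$\frac{1}{|C_1|}\sum_{A\in S}\eta(A^m)
=\sum_{AL}\frac{1}{|L|}\sum_{c\in L}\eta((Ac)^m)$$
and the assertion follows from Lemma~\ref{Trace}.
\end{proof}

\subsection{} \label{Crit}
We will use the preceding proposition in the following form:
\begin{corollary}
Suppose that $C$ acts on a finite set~$Z$. Suppose further that, for every
$z\in Z$, we are given a subgroup~$C(z)$ of the stabilizer of~$z$ whose
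index~$n_z$ in this stabilizer is a $\pi$-number, and a character~$\zeta_z$
of~$C(z)$, which we extend by zero to~$C$. If
$$\zeta=\sum_{z\in Z}\zeta_z\qquad\text{and}\qquad
\zeta_{c.z}(cyc^{-1})=\zeta_z(y)$$
for all $c,y\in C$ and $z\in Z$, then $\zeta$ is a character.
\end{corollary}
\begin{proof}
Let $\eta$ be an irreducible character of~$C$. All points of an orbit
contribute the same amount to $\langle\zeta,\eta\rangle$, so that
$$\langle\zeta,\eta\rangle
=\sum_z\frac{1}{n_z}\langle\zeta_z,\eta\rangle_{C(z)}$$
where $z$ runs through representatives of the orbits. This is a nonnegative
rational number whose denominator is a $\pi$-number. By
Proposition~\ref{Denom}, the denominator also divides the $\pi'$-number~$|H|$,
and so it is~$1$.
\end{proof}

\section{Wreath Products} \label{Sec:Wreath}

\subsection{} \label{Conn}
We first recall tensor induction (cf.~\cite{GI}). Suppose that a group~$C$
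acts transitively on a set~$J$, and that we have for every $j\in J$ a
character~$\chi_j$ of the stabilizer of~$j$, in such a way that conjugation
by~$c\in C$ carries $\chi_j$ to~$\chi_{c.j}$. Then
$$y\mapsto\prod_j\chi_j(y^{k_j})$$
is a character of~$C$, where $j$ runs through representatives of the orbits
of~$\langle y\rangle$ and $k_j$ is the length of the orbit of~$j$. As products
of characters are characters, this also holds if the action is not transitive.

\begin{prop}
If the root functions of all data for~$G$ with a connected diagram are
characters, then $G$ is positive.
\end{prop}
\begin{proof}
Consider an arbitrary datum, and let $X_j$, for $j\in J$, be the components of
its diagram. They are permuted by~$H$, and therefore by~$C$. The
component~$X_j$, its stabilizer in~$H$, and the restriction of~$g$
to~$X_j\times G$ form a datum. Since $d(X_j)$ divides~$d(X)$, we can use the
same set~$\pi$ for it. By composing its root function with the restriction
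to~$X_j\times G$, we get a character~$\chi_j$ of the stabilizer of~$X_j$
in~$C$. These characters are carried into each other by conjugation.

Let $y\in C$. A pair $(A,B)$ counted by~$\zeta(y)$ commutes with~$y$, and is
therefore determined by its restrictions to one component~$X_j$ from every
orbit of~$\langle y\rangle$. On $X_j\times G$, the pair has to commute
with~$y^{k_j}$ and to satisfy $AB^{-1}=g$ and $A^m=B^m=y_\pi$. Conversely,
lifts with these properties can be chosen independently for the different
orbits. They are then extended to the other components by conjugation with the
powers of~$y$, which commute with $g$ and~$y_\pi$.

The number~$k_j$ divides~$|H|$, and so it is a $\pi'$-number. The element
$y_j:=y_\pi y_{\pi'}^{k_j}$ therefore generates the same cyclic group
as~$y^{k_j}$, and its $\pi$-part is~$y_\pi$. This shows that the number of
choices on~$X_j$ is~$\chi_j(y_j)$. A character with rational values is
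constant on the generators of a cyclic subgroup, and we get
$$\zeta(y)=\prod_j\chi_j(y_j)=\prod_j\chi_j(y^{k_j})$$
So $\zeta$ is a character by tensor induction.
\end{proof}

\subsection{} \label{Abel}
We next look at lifts with values in an abelian group~$T$. We identify $T$
with the group of constant functions in~$T^X$, which is central in~$W(T,X)$,
and denote its Hall $\pi$-subgroup by~$T_\pi$.

\begin{lemma}
Suppose that $X$ is connected, that $H$ is an admissible $\pi'$-group, and
that $A,B\in W(T,X)$ are lifts of $a$ and~$b$.
\begin{enumerate}
\item The elements of $T^X\rtimes H$ that commute with $A$ and~$B$ form a
direct product $T_\pi\times Q$, where $Q$ is a $\pi'$-group with
$Q\cap T^X=T_{\pi'}$.
\item If $A^m=B^m$, then this element is the $d(X)$-th power of an element
of~$T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $T$ is abelian, a function in~$T^X$ commutes with $A$ and~$B$ if and
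only if it is invariant under $a$ and~$b$, i.e., constant. The group in the
first statement is therefore a central extension of a subgroup of~$H$ by~$T$.
So $T_\pi$ is a central Hall subgroup of it, which has a complement by the
Schur-Zassenhaus theorem.

If $A^m=B^m$, this element lies in~$T^X$ and commutes with $A$ and~$B$, and so
it is a constant $w\in T$. If $x$ lies on a cycle of~$a$ of length~$\ell$,
then $A^\ell$ acts on $\{x\}\times T$ as the multiplication by some $t\in T$,
so that $w=t^{m/\ell}$. The same holds for the cycles of~$b$. By looking at
the primary components of~$T$ separately, we see that an element that is an
$(m/\ell)$-th power for all these~$\ell$ is a $d(X)$-th power.
\end{proof}

\begin{prop}
Abelian groups are positive, and direct products of positive groups are
positive.
\end{prop}
\begin{proof}
A datum for $G_1\times G_2$ yields data for $G_1$ and~$G_2$ with the same $X$
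and~$H$, and $C$ maps to the two corresponding centralizers. A lift for
$G_1\times G_2$ is the same as a lift for~$G_1$ together with a lift
for~$G_2$. The root function is therefore the product of the pullbacks of the
two root functions, which proves the second assertion.

For the first assertion, consider a datum for an abelian group~$T$. By
Proposition~\ref{Conn}, we can assume that $X$ is connected. Let $Z$ be the
set of pairs of lifts with $AB^{-1}=g$ and $A^m=B^m=1$, on which $C$ acts by
conjugation, and let $U$ be the group of $d(X)$-th powers in~$T_\pi$. By the
lemma, we have $\zeta(y)=0$ unless $y_\pi\in U$. If $y_\pi=u^{d(X)}$ with
$u\in T_\pi$, then Lemma~\ref{Twist} shows that $(A,B)\mapsto(Au^s,Bu^s)$ is a
bijection from the fixed points of~$y$ in~$Z$ to the pairs counted
by~$\zeta(y)$.

An element that commutes with $A$ and~$B$ also commutes with~$g$. By the
lemma, the stabilizer of $z\in Z$ in~$C$ therefore has the form
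$T_\pi\times Q_z$. An element~$y$ of this stabilizer satisfies $y_\pi\in U$ if
and only if it lies in $C(z):=U\times Q_z$. So $\zeta$ is the sum of the
trivial characters of the groups~$C(z)$, extended by zero, and
Corollary~\ref{Crit} applies.
\end{proof}

\subsection{} \label{WreathStep}
The following result is the main step:
\begin{prop}
Suppose that $G$ is positive and that $T$ is an abelian group of squarefree
exponent. Then $G\wr T$ is positive.
\end{prop}
\begin{proof}
Consider a datum for $G\wr T$. By Proposition~\ref{Conn}, we can assume that
$X$ is connected, and by Proposition~\ref{RootFunc}, we can take for~$\pi$ the
set of prime divisors of~$d(X)$. As the exponent of~$T$ is squarefree, the
$d(X)$-th power of every element of~$T_\pi$ is then trivial.

Put $X':=X\times T$, so that $W(T,X)\subset\Sym(X')$. By the associativity of
wreath products, we have
$$W(G\wr T,X)=G^{X'}\rtimes W(T,X)\subset W(G,X')$$
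We indicate images in~$W(T,X)$ by a bar. Let $Z$ be the set of pairs
$z=(a',b')$ of lifts of $a$ and~$b$ in~$W(T,X)$ with
$$a'b'^{-1}=\bar g\qquad a'^m=b'^m=1$$
The group~$C$ acts on~$Z$ by conjugation. Every $z\in Z$ turns $X'$ into a
diagram~$X_z$, which need not be connected. The length of a cycle of $a'$
or~$b'$ is a multiple of the length of its image in~$X$, so that $d(X_z)$
divides~$d(X)$. By Lemma~\ref{Abel}, the elements of $T^X\rtimes H$ that
commute with $a'$ and~$b'$ form a group $T_\pi\times H_z$, where $H_z$ is a
$\pi'$-group.

We claim that $H_z$ is admissible for~$X_z$. Suppose that $q\in H_z$ maps a
cycle of~$a'$ to itself. Then its image in~$H$ preserves the corresponding
cycle of~$a$, and is therefore trivial. This means that $q\in T_{\pi'}$. Let
$\ell$ be the length of this cycle of~$a$, and let $x$ be a point on it. Then
$a'^\ell$ acts on $\{x\}\times T$ as the multiplication by an element~$t$ with
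$t^{m/\ell}=1$, so that $t\in T_\pi$. As $q$ preserves the cycle of~$a'$, it
is a power of~$t$, and so $q=1$. The argument for~$b'$ is the same.

Therefore $X_z$, $H_z$, and~$g$ form a datum for~$G$, for which we can use the
set~$\pi$. The corresponding centralizer is
$$C(z):=\{y\in C\mid\bar y\in H_z\}$$
and the corresponding root function~$\zeta_z$ is a character of~$C(z)$,
because $G$ is positive. The stabilizer of~$z$ consists of the $y\in C$ with
$\bar y\in T_\pi\times H_z$, so that the index of~$C(z)$ in it
divides~$|T_\pi|$. Conjugation by $c\in C$ carries $\zeta_z$
to~$\zeta_{c.z}$. By Corollary~\ref{Crit}, it only remains to show that
$$\zeta=\sum_{z\in Z}\zeta_z$$

If $y\in C(z)$, the pairs counted by~$\zeta_z(y)$ are exactly those pairs
$(A,B)$ counted by~$\zeta(y)$ for which $(\bar A,\bar B)=z$. Conversely,
suppose that $y\in C$ is arbitrary and that $(A,B)$ is counted by~$\zeta(y)$.
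By Lemma~\ref{Abel}, the element
$$\bar y_\pi=\bar A^m=\bar B^m$$
is a $d(X)$-th power in~$T$. As it is also a $\pi$-element, it is a $d(X)$-th
power in~$T_\pi$, and therefore trivial. This shows that
$z:=(\bar A,\bar B)$ belongs to~$Z$. It also shows that $\bar y$ is a
$\pi'$-element. Since $\bar y$ commutes with $\bar A$ and~$\bar B$, we get
$\bar y\in H_z$, i.e., $y\in C(z)$. So the pair is counted exactly once on the
right hand side.
\end{proof}

\subsection{} \label{Main}
Let $\mathcal W$ be the smallest class of groups, closed under isomorphism,
that contains the abelian groups, is closed under direct products, and
contains with~$G$ also $G\wr T$ for every abelian group~$T$ of squarefree
exponent. By Proposition~\ref{Abel} and Proposition~\ref{WreathStep}, all
groups in~$\mathcal W$ are positive. Corollary~\ref{RootFunc} now yields our
main result:

\begin{thm}
Suppose that $G$ belongs to~$\mathcal W$. Then, for every~$m$, the $m$-th
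Frobenius-Schur indicator of every simple $D(G)$-module is a nonnegative
integer. Equivalently, for every $g\in G$, the function
$$y\mapsto|\{x\in G\mid x^m=(gx)^m=y\}|$$
is a character of~$C_G(g)$.
\end{thm}

If $m$ is a prime, the indicators can be read as numbers of fixed points:
\begin{corollary}
Suppose that $G$ belongs to~$\mathcal W$, that $V$ is a simple $D(G)$-module,
and that $m$ is a prime. Then the space of invariants of~$V^{\ot m}$ has a
basis that is permuted by the cyclic permutation~$\alpha$ of the tensor
factors, and exactly $\nu_m(V)$ vectors of this basis are fixed.
\end{corollary}
\begin{proof}
The invariants form a module over~$\Z_m$ on which the generator~$\alpha$ has
the trace~$\nu_m(V)$ (cf.~\cite{KSZ}, Cor.~2.3). As this trace is rational,
all nontrivial characters of~$\Z_m$ occur with the same multiplicity~$r$, and
the trivial character occurs with the multiplicity $r+\nu_m(V)$. Since
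$\nu_m(V)\ge 0$, the module is the sum of $r$ regular modules and $\nu_m(V)$
trivial modules.
\end{proof}

\section{Examples} \label{Sec:Ex}

\subsection{} \label{Sylow}
For a prime~$p$ and $e\ge 1$, the class~$\mathcal W$ contains the iterated
wreath products
$$(\ldots((\Z_{p^e}\wr\Z_p)\wr\Z_p)\ldots)\wr\Z_p$$
with any number of factors, and all direct products of them. A Sylow
$p$-subgroup of~$S_n$ is a direct product of such groups with $e=1$
(cf.~\cite{Kal}). If $p$ is odd and does not divide~$q$, the Sylow
$p$-subgroups of the general linear, unitary, symplectic, and orthogonal
groups over the field with $q$ elements are also direct products of such
groups (cf.~\cite{Weir}). We therefore get from Theorem~\ref{Main}:

\begin{corollary}
Suppose that $P$ is a Sylow subgroup of a symmetric group, or a Sylow subgroup
of one of these classical groups for an odd prime different from the
characteristic. Then all indicators of the simple $D(P)$-modules are
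nonnegative integers. In particular, $P$ is an FSZ-group.
\end{corollary}
Neither of the two properties passes to subgroups. Every $p$-group embeds into
a Sylow subgroup of a symmetric group, and this applies to the quaternion
group, which has a character with second indicator~$-1$, as well as to the
group of order~$5^6$ with nonintegral indicators from~\cite{IMM}, Sec.~7.

\subsection{} \label{Sharp}
The hypothesis on the exponent in Proposition~\ref{WreathStep} is necessary:
\begin{prop}
For an abelian group~$T$, the following conditions are equivalent:
\begin{enumerate}
\item The exponent of~$T$ is squarefree.
\item $G\wr T$ is positive for every positive group~$G$.
\item For every prime~$q$, all indicators of the simple modules of
$D(\Z_q\wr T)$ are nonnegative.
\end{enumerate}
\end{prop}
\begin{proof}
We have shown that the first condition implies the second, and the second
implies the third because $\Z_q$ is positive. Suppose now that the exponent is
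divisible by~$p^2$ for a prime~$p$, so that $T$ maps onto~$\Z_{p^2}$. Choose a
prime $q\equiv 1\pmod p$, and let $F:=\Z_q\rtimes\Z_{p^2}$, where a generator
acts by an automorphism of order~$p$. The $T$-module~$\Z_q$ is a quotient of
the regular module~$\Z_q^T$, and so $F$ is a quotient of $\Z_q\wr T$.

The group~$F$ has the abelian normal subgroup $N=\Z_q\times\Z_p$ of index~$p$,
whose second factor is central. Let $\lambda$ be a linear character of~$N$
that is nontrivial on both factors. The induced character~$\chi$ is
irreducible. It sums to zero over~$\Z_q$, and agrees with~$p\lambda$
on~$\Z_p$. If $x$ runs through~$N$, then $x^p$ runs $p$ times through~$\Z_q$.
An element $x\notin N$ is conjugate to its component in~$\Z_{p^2}$, which is a
generator. So, if $x$ runs through $F\setminus N$, then $x^p$ runs $pq$ times
through the nontrivial elements of~$\Z_p$. This gives
$$\frac{1}{|F|}\sum_{x\in F}\chi(x^p)
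=\frac{pq}{p^2q}\sum_{1\neq z\in\Z_p}p\lambda(z)=-1$$
If $\eta$ is the inflation of~$\chi$ to $\Z_q\wr T$, the formula in
Paragraph~\ref{IndForm} now shows that $\nu_p(1,\eta)=-1$.
\end{proof}

\end{document}
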